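\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Score}{\mathsf{Score}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Tight Bounds for Online Subadditive Allocation\\ with Limited Independence or Reusable Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correa and Cristi (STOC 2023) proved a constant-factor prophet inequality for independent buyers with subadditive valuations, and MacRury et al.\ (SODA 2027) made it efficient. For XOS valuations, constant guarantees survive when the buyers are only pairwise independent, and when items are rented rather than sold. We show that both extensions fail for subadditive valuations.

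For pairwise independent buyers and $m$ items, the optimal competitive ratio is $\Theta(\sqrt{\log\log m})$. The lower bound applies to all online algorithms, and even $o(n)$-wise independence of the $n$ buyers does not allow a constant ratio. For reusable items, the integrality gap of the configuration LP is $\Theta(\sqrt{\log\log m})$, and there is no constant-factor prophet inequality even for fully independent buyers.

The algorithm generates scores by a two-choice recursion and dilutes each buyer among simulated copies. The lower bounds follow from one combinatorial theorem: a small number of allocations that cannot predict each other's future requests cannot jointly cover a requested bundle.
\end{abstract}

\section{Introduction}

In online combinatorial allocation, $n$ buyers arrive one at a time at a seller who owns $m$ distinct items. Each buyer reveals a valuation over bundles and must be served immediately from the available items. In the prophet inequality model, the valuations come from a known prior, and the expected welfare is compared with the expected optimum in hindsight.

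For independent XOS valuations, the optimal competitive ratio is $2$ \cite{FGL15}. Constant guarantees for XOS valuations are also robust, because it suffices to give a buyer each item she requests with constant probability. A union bound achieves this when the buyers are only pairwise independent. The same approach handles independent buyers under any per-item constraint that has an online contention resolution scheme (OCRS) \cite[Appendix C]{MNP26}. One example is an item that is returned after use.

\emph{Subadditive} valuations, which satisfy $v(S\cup T)\le v(S)+v(T)$, took much longer to understand. D\"utting, Kesselheim, and Lucier \cite{DKL20} obtained a ratio of $O(\log\log m)$, and Correa and Cristi \cite{CC23} obtained $6$. MacRury, Neogi, Pashkovich, Singla, Sundaram, and Swamy \cite{MNP26} attained $6+\epsilon$ efficiently, and Kroll, MacRury, Reiffenh\"auser, and Sundaram \cite{KMRS26} improved this to $4+\epsilon$. The known impossibility results separate subadditive from XOS valuations only by a small constant factor \cite{CZ26,KMRS26}.

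These constant-factor analyses exchange the real sequence of buyers with one simulated sequence. That step uses much more structure than the XOS argument does, which raises the following question:
\begin{quote}
\emph{Are subadditive buyers as easy to serve online as XOS buyers, up to constant factors, or is this a special feature of independent buyers and permanent sales?}
\end{quote}

\paragraph{Our results.}
We show that it is a special feature. Our first result determines the cost of weakening independence.

\begin{theorem}\label{thm:pairwise}
For pairwise independent subadditive buyers and $m$ items, the optimal competitive ratio is $\Theta(\sqrt{\log\log m})$. For every fixed $\epsilon>0$, the lower bound holds even for $n^{1-\epsilon}$-wise independent buyers. Moreover, if $r(n)=o(n)$, then no online algorithm is $O(1)$-competitive for $r(n)$-wise independent buyers.
\end{theorem}

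The last statement is sharp. With $r$-wise independence, one can split the buyers into $\lceil n/r\rceil$ groups of independent buyers and apply \cite{CC23} to the best group. A constant ratio is therefore possible exactly when $r=\Omega(n)$.

Our second result concerns reusable items, where each buyer returns her bundle at a known time.

\begin{theorem}\label{thm:reusable}
For subadditive buyers and $m$ reusable items, the following hold.
\begin{enumerate}
\item For pairwise independent buyers, an online algorithm obtains an $\Omega(1/\sqrt{\log\log m})$ fraction of the value of the ex-ante configuration LP.
\item The configuration LP has integrality gap $\Omega(\sqrt{\log\log m})$, even for deterministic valuations.
\item For fully independent buyers, every online algorithm has competitive ratio $\Omega(\sqrt{\log\log\log m})$ against the optimum in hindsight.
\end{enumerate}
\end{theorem}

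Thus Feige's constant-factor rounding \cite{Fei06} does not extend to reusable items, and the reduction from XOS allocation to OCRSs has no subadditive counterpart. In all the settings above, XOS buyers admit a ratio of $4$ (see the remark after Lemma~\ref{lem:greedy}).

\emph{Remark.} The lower bounds hold for algorithms with unlimited computation that know the arrival order and the full joint distribution. They do not determine the optimal constant for independent buyers and permanent sales. We also leave open the gap between parts 1 and 3 of Theorem~\ref{thm:reusable}.

\subsection{Our Techniques}

\paragraph{Symmetric coverings.}
Suppose that $k$ coupled executions of an algorithm serve the same buyer, and that the $k$ sets she receives cover her requested bundle. By subadditivity, she retains a $1/k$ fraction of its value in expectation. This principle underlies \cite{Fei06,CC23} and is explicit in \cite{MNP26}. We determine the order of the smallest possible $k$ when no execution can anticipate the future of the others.

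\paragraph{The algorithm.}
We modify the recursive score generator of \cite{MNP26} so that a buyer only outbids the \emph{smaller} of two simulated thresholds. As in the power of two choices \cite{ABKU99}, scores then have doubly exponential tails, and about $L=\log\log m$ score values suffice. An item therefore sees at most $L$ record scores. Sharing the item among all of them would lose a factor $L$.

Instead, we accompany each buyer by $g-1$ simulated copies, where $g=\sqrt L$. The records are then divided among $g$ exchangeable executions, and at least half of these see fewer than $2g$ records. This gives a covering of size $O(g)$. The copies require sparse bundles, which we obtain from the telescoping argument of \cite{DKL20}.

\paragraph{The lower bounds.}
Suppose that $k$ executions cover a bundle. We reveal a random item in stages. At a typical stage, some execution gives the item to the current buyer with probability $\Omega(1/k)$. By a counting argument, that execution treats many recent buyers in the same way. We condition on one of those buyers having requested the item. If no execution could predict this request, the expected number of executions that have already sold the item rises by $\Omega(1/k)$. After $O(k^2)$ stages it exceeds $k$, which is impossible. Each stage increases the size of the instance polynomially, so $\log\log m=O(k^2)$.

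We turn this obstruction into a valuation that counts how many attainable sets are needed to cover a bundle. Under limited independence, a masked checksum of the past makes the requests unpredictable. For reusable items, a long rental overlaps too many later requests to predict them.

\subsection{Further Related Work}

\emph{Limited independence and reusable resources.}
Caragiannis, Gravin, Lu, and Wang \cite{CGLW21} proved a constant single-item prophet inequality under pairwise independence; see also \cite{AW26}. Matroid constraints are studied in \cite{DKP24,GHKL24}, and \cite{DKP24} proves super-constant lower bounds for general matroids. There the difficulty comes from the constraint, whereas in Theorem~\ref{thm:pairwise} it comes from the valuations. For constant guarantees with reusable resources and additive rewards, see \cite{FNS22}.

\emph{Lower bound constructions.}
Valuations defined by minimum covers appear in \cite{EFN19,KMRS26}. Part 3 of Theorem~\ref{thm:reusable} hides a common option that only the offline optimum can find, a device used in \cite{DNS10,CZ26,KMRS26}. The recursive structure of our item set is modeled on Nisan's generator \cite{Nis92}.

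\section{Model and Preliminaries}

All valuations are monotone and subadditive, with $v(\emptyset)=0$. Logarithms are in base $2$.

\paragraph{Model.}
Buyers arrive in the order $1,\dots,n$. Buyer $i$ has a finitely supported random \emph{type} $\theta_i$, which determines her valuation $v_i$ and is revealed on arrival. The joint law of the types is known. The buyers are \emph{$r$-wise independent} if any $r$ types are mutually independent.

Buyer $i$ also has a known \emph{return time} $d_i\ge i$, and her items are unavailable to buyers $i+1,\dots,d_i$. Let
\[
\cP(i)=\{a<i: d_a\ge i\}.
\]
An allocation $(S_i)_i$ is feasible if $S_a\cap S_i=\emptyset$ whenever $a\in\cP(i)$. If $a<a'$ both belong to $\cP(i)$, then $a\in\cP(a')$. The standard model of \emph{permanent sales}, used in Theorem~\ref{thm:pairwise}, has $d_i=n$ for all $i$. An algorithm is $\gamma$-competitive if its expected welfare is at least $\E[\OPT]/\gamma$, where $\OPT$ is the optimal feasible welfare in hindsight.

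\paragraph{Ex-ante configuration LP.}
A solution specifies, for each buyer $i$, the law of a random bundle $A_i$ given $\theta_i$. For $q\in(0,1]$, let $\LP(q)$ be the maximum of $\sum_i\E[v_i(A_i)]$ subject to
\begin{equation}\label{eq:lp}
\sum_{a\in\cP(i)\cup\{i\}}\Pr[j\in A_a]\le q
\qquad\text{and}\qquad
\Pr[j\in A_i\mid\theta_i=\theta]\le q
\end{equation}
for all buyers $i$, types $\theta$, and items $j$. For $q=1$ the second constraint is vacuous, and this is the usual configuration LP. The optimum in hindsight gives a feasible solution, and bundles can be discarded at random. Hence
\[
\LP(q)\ge q\,\LP(1)\ge q\,\E[\OPT].
\]

\section{Two-Choice Score Generators}\label{sec:scores}

In this section and the next, the buyers are pairwise independent and the return times are arbitrary. Set
\[
g=\Bigl\lceil\sqrt{1+\log\log(2m)}\Bigr\rceil,\qquad L=g^2,
\]
and fix an optimal solution of $\LP(q)$ for some $q\le 1/(4g)$. We define scores and environments by mutual recursion on a depth $d$.

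\begin{definition}[Environment]
A depth-$d$ \emph{environment} for buyer $i$ of type $\theta$ is sampled as follows. Draw $(\theta_a)_{a<i}$ conditionally on $\theta_i=\theta$. Create $g$ copies of each buyer $a<i$ and $g-1$ copies of buyer $i$. Independently, each copy of a buyer $a\le i$ draws a bundle $A$ from the LP solution for type $\theta_a$, and then a vector $\Score(a,\theta_a,A,d)$.

The \emph{threshold} of the environment is the coordinatewise maximum of the vectors of the copies of buyers in $\cP(i)\cup\{i\}$. An empty maximum is $0$.
\end{definition}

\begin{definition}[Two-choice scores]
$\Score(i,\theta,A,0)$ is the zero vector. For $d\ge1$, draw the thresholds $y',y''$ of two independent depth-$(d-1)$ environments for $(i,\theta)$. Then $\Score(i,\theta,A,d)$ equals $1+\min(y'_j,y''_j)$ on each $j\in A$, and $0$ elsewhere.
\end{definition}

\begin{lemma}\label{lem:score}
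Let $b=\Score(i,\theta,A,L)$, and let $y$ be the threshold of an independent depth-$L$ environment for $(i,\theta)$. Then every valuation $v$ satisfies
\[
\E\bigl[v(\{j:b_j>y_j\})\bigr]\ge v(A)/6.
\]
\end{lemma}

\begin{proof}
By induction on $d$, capping a depth-$d$ score vector at $d-1$ gives a depth-$(d-1)$ score vector. We may therefore write
\begin{equation}\label{eq:fixed}
b_j=1+\min(y'_j,y''_j,L-1)\qquad(j\in A),
\end{equation}
where $y,y',y''$ are i.i.d.

Let $\pi_\ell$ be the maximum of $\Pr[y_j\ge\ell]$ over all buyers, types, and items. By pairwise independence, each $\theta_a$ with $a<i$ keeps its marginal law in an environment. By \eqref{eq:lp}, the expected number of copies that contribute to the threshold and request $j$ is thus at most $2gq\le1/2$. A union bound and \eqref{eq:fixed} give $\pi_1\le 1/2$ and $\pi_{\ell+1}\le\pi_\ell^2$. Hence
\[
\pi_L\le 2^{-2^{L-1}}\le 1/(2m).
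\]

By \eqref{eq:fixed}, the set $\{j:b_j>y_j\}$ equals $\{j\in A:y_j\le\min(y'_j,y''_j,L-1)\}$. Cyclically permuting $y,y',y''$ gives three identically distributed sets. They cover $A$ unless some item has $y_j=y'_j=y''_j=L$, which has probability at most $m\pi_L\le1/2$. By subadditivity, their expected values sum to at least $v(A)/2$.
\end{proof}

\section{$O(\sqrt{\log\log m})$-Competitive Online Algorithm}

The next theorem gives the upper bounds in Theorems~\ref{thm:pairwise} and~\ref{thm:reusable}.

\begin{theorem}\label{thm:alg}
For pairwise independent buyers and arbitrary return times, there is an online algorithm with expected welfare at least $\LP(1)/(50g)$.
\end{theorem}

We combine two guarantees. The first is a version of the squaring step of \cite{DKL20}.

\begin{lemma}\label{lem:greedy}
For every $q\in(0,1]$, some online algorithm has expected welfare at least $\LP(q)-\LP(q^2)$.
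\end{lemma}

\begin{lemma}\label{lem:record}
For every $q\in(0,1/(4g)]$, some online algorithm has expected welfare at least $\LP(q)/(24g)$.
\end{lemma}

We first derive the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $q_h=2^{-2^h}$ and $H=\lceil\log\log(4g)\rceil$. Then $H\le g$ and $q_H\le1/(4g)$, and
\[
\tfrac12\LP(1)\le\LP(q_0)=\sum_{h=0}^{H-1}\bigl(\LP(q_h)-\LP(q_h^2)\bigr)+\LP(q_H).
\]
The right-hand side is at most $H+24g\le25g$ times the best of the corresponding guarantees.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Buyer $i$ draws $A_i$ from an optimal solution of $\LP(q)$ and receives $A_i\setminus A_i'$, where $A_i'=A_i\cap\bigcup_{a\in\cP(i)}A_a$. Pairwise independence and a union bound give
\[
\Pr[j\in A_i'\mid\theta_i,A_i]\le q\cdot\mathbf 1[j\in A_i].
\]
Thus the bundles $A_i'$ are feasible for $\LP(q^2)$. Now sum the inequalities $v_i(A_i\setminus A_i')\ge v_i(A_i)-v_i(A_i')$ and take expectations.
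\end{proof}

\emph{Remark.} For $q=1/2$, this algorithm delivers each requested item with probability at least $1/2$. For XOS buyers it therefore obtains at least $\LP(1/2)/2\ge\LP(1)/4$.

\medskip
It remains to prove Lemma~\ref{lem:record}. We use the following algorithm.

\paragraph{Algorithm 1 (diluted records).}
For each item $j$, independently draw a uniform $u_j\in[2g]$. When buyer $i$ arrives:
\begin{enumerate}
\item Create copies $(i,1),\dots,(i,g)$. Independently, each draws a bundle $A$ from the LP solution for $\theta_i$, and then a vector $\Score(i,\theta_i,A,L)$.
\item Call $(i,e)$ a \emph{record} on item $j$ if its score on $j$ is positive and strictly exceeds that of every other copy of a buyer in $\cP(i)\cup\{i\}$.
\item If $(i,1)$ is a record on $j$, buyer $i$ takes the smallest \emph{slot} of $j$ in $[2g]$ that no buyer in $\cP(i)$ has taken, if there is one. She receives $j$ if this slot is $u_j$.
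\end{enumerate}
Conflicting buyers take different slots, so the allocation is feasible.

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Condition on $\theta_i$ and on the bundle $A$ of copy $(i,1)$, and let $b$ be its score vector. The earlier buyers and the other copies of $i$ form a depth-$L$ environment that is independent of $b$. Let $y$ be its threshold. The items on which $(i,1)$ is a record form the set $Z=\{j:b_j>y_j\}$.

Let $n_e(j)$ be the number of $a\in\cP(i)$ for which $(a,e)$ is a record on $j$. Any two buyers in $\cP(i)$ conflict, so these records have distinct scores in $[L]$. Hence $\sum_e n_e(j)\le g^2$. Define
\[
Z_e=\{j\in Z:n_e(j)<2g\}\qquad(e\in[g]).
\]
Each item of $Z$ belongs to at least $g/2$ of these sets. The sets are identically distributed, because permuting the copy indices of all earlier buyers preserves the law of the environment and leaves $Z$ unchanged.

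Let $\bar v(S)$ be the expected $v_i$-value of a subset that keeps each item of $S$ independently with probability $1/(2g)$. Buyer $i$ takes a slot of every item in $Z_1$, and the slots do not depend on $(u_j)_j$. Therefore $\E[v_i(\ALG_i)]\ge\E[\bar v(Z_1)]$.

Now fix $Z_1,\dots,Z_g$ and form four such random subsets of each $Z_e$. An item $j\in Z$ is eligible for at least $2g$ of these subsets, with probability $1/(2g)$ for each. We can couple these events so that at least one occurs, and do so independently for different items. The $4g$ subsets then cover $Z$, so $4\sum_e\bar v(Z_e)\ge v_i(Z)$. By Lemma~\ref{lem:score},
\[
\E[v_i(\ALG_i)]\ge\frac{\E[v_i(Z)]}{4g}\ge\frac{v_i(A)}{24g}.
\]
Average over $\theta_i$ and $A$, and sum over $i$.
\end{proof}

\emph{Remark.} Knowing the marginals suffices for Theorem~\ref{thm:alg}. The pairwise independent laws with given marginals form a polytope on which $\LP(1)$ is constant, and there are finitely many deterministic online algorithms. By the minimax theorem, one randomized algorithm achieves the guarantee on the whole polytope.

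\section{An Obstruction to Small Coverings}\label{sec:core}

This section proves the combinatorial theorem behind all our lower bounds. Fix integers $k\ge2$ and $B,\Delta\ge1$. Set $D=9k^2$ and $K_0=1$, and for $\ell\in[D]$ set
\[
R_\ell=(8kD\,K_{\ell-1}^2)^4,\qquad K_\ell=K_{\ell-1}R_\ell.
\]
Let $N=BK_D$, let $Q\ge\Delta N^{12}$ be a prime, and write $\F=\F_Q$. Note that $N\ge(8kD)^4$ and $\log\log K_D=O(k^2)$.

\subsection{Items and bundles}

Identify the \emph{positions} $1,\dots,N$ with $[R_1]\times\dots\times[R_D]\times[B]$ in lexicographic order, and view the digits as elements of $\F$. A \emph{level-$\ell$ block} is the set of positions with a given first $\ell$ digits. The blocks form a tree. Let $W_\ell(t)$ be the level-$\ell$ block containing position $t$.

An \emph{item} is a polynomial map $j:\F^{D+1}\to\F^3$ of degree at most two in each variable. Thus
\begin{equation}\label{eq:m}
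m=Q^{3^{D+2}}.
\end{equation}
Unless stated otherwise, probabilities refer to a uniform item $j$. The \emph{seed} of a level-$\ell$ block is the polynomial obtained from $j$ by substituting the block's $\ell$ digits. By interpolation, if a block has a uniform seed, then any three of its children have independent uniform seeds. Applying this level by level gives the following.

\begin{fact}\label{fact:seeds}
For each $i\le\ell$, let $U_i\ne W_i(t)$ be a sibling of $W_i(t)$.
\begin{enumerate}
\item The seeds of $U_1,\dots,U_\ell,W_\ell(t)$ are independent and uniform.
\item For $i\le\ell$, the seed of any one sibling of $W_i(t)$ other than $U_i$ and $W_i(t)$ is uniform and independent of all the seeds in part 1.
\item If a block has a uniform seed, then $j(a)$ and $j(b)$ are independent and uniform for distinct positions $a,b$ in it.
\end{enumerate}
\end{fact}

A \emph{label} is a univariate polynomial $c$ over $\F$ of degree less than $\Delta$. Fix $I\subseteq\F$ with $|I|=\lfloor Q/(16N)\rfloor$, and define
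\[
C_c=\{(\xi,\eta,\zeta)\in\F^3:\eta\ne0,\ \eta\,c(\xi)+\zeta\in I\},
\qquad
T(a,c)=\{j:j(a)\in C_c\}.
\]

\begin{fact}\label{fact:labels}
All sets $C_c$ have the same density $p\in[\frac1{32N},\frac1{16N}]$. For $c\ne c'$, the density of $C_c\cap C_{c'}$ is within $\Delta/Q$ of $p^2$. If the constant term of $c$ is uniform and its other coefficients are fixed, then each point lies in $C_c$ with probability at most $\frac1{16N}$.
\end{fact}

\begin{proof}
We have $p=(1-1/Q)|I|/Q$, and the last probability is at most $|I|/Q$. For the second claim, condition on $\xi$. If $c(\xi)\ne c'(\xi)$, the map $(\eta,\zeta)\mapsto(\eta c(\xi)+\zeta,\eta c'(\xi)+\zeta)$ is a bijection that sends $\{\eta=0\}$ to the diagonal. The conditional density is then $|I|(|I|-1)/Q^2$, which is within $1/Q$ of $p^2$. At most $\Delta-1$ values of $\xi$ remain.
\end{proof}

\subsection{Runs, regularity, and prediction}

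A \emph{run} of length $t$ consists of labels $c_1,\dots,c_t$ and pairwise disjoint sets $S_a\subseteq T(a,c_a)$ for $a\le t$.

A \emph{level-$\ell$ state} for position $t$ consists of siblings $U_1,\dots,U_\ell$ as in Fact~\ref{fact:seeds}, together with a value for each of their seeds. Conditioning on a state $\sigma$ means conditioning on these seed values. Let $\mu_\ell(\sigma)$ be the probability of those values. Then $\mu_\ell$ is a measure on states with total mass at most $K_\ell$. The states and $\mu_\ell$ depend on $t$ only through $W_\ell(t)$. There is a single, empty, level-$0$ state.

\begin{definition}[Regularity]
Fix a run, a position $t$, a level $\ell\in[D]$, and a level-$(\ell-1)$ state $\sigma$ for $t$.
\begin{itemize}
\item A position $b\in W_{\ell-1}(t)$ is \emph{willing} if $\Pr[S_b\mid\sigma,T(b,c_b)]\ge1/(2k)$.
\item A child of $W_{\ell-1}(t)$ is \emph{rich} if at least a $1/R_\ell$ fraction of its positions are willing.
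\item The state $\sigma$ is \emph{surprising} for $t$ if $t$ is willing, but no child preceding $W_\ell(t)$ is rich.
\end{itemize}
The run is \emph{regular at $t$} if, for each $\ell\in[D]$, the surprising states have $\mu_{\ell-1}$-measure at most $R_\ell^{-1/2}$. This depends only on the first $t$ positions of the run.
\end{definition}

\begin{definition}[Predicted labels]
Fix a run, a position $b$, and a level $\ell\in[D]$. Let $X$ be the union of the sets $S_a$ with $a$ preceding the block $W_{\ell-1}(b)$. For a label $c$ and a level-$(\ell-1)$ state $\sigma$ for $b$, define
\[
\delta_{b,c}(\sigma)=\Pr[X\mid\sigma,T(b,c)]-\Pr[X\mid\sigma].
\]
The run \emph{predicts} $c$ at $b$ if $\int\delta_{b,c}^2\,d\mu_{\ell-1}\ge N^{-8}$ for some $\ell\in[D]$. Let $\Lambda_b$ be the set of these labels. It depends only on $S_1,\dots,S_{b-1}$.
\end{definition}

Every run is regular at most positions and predicts few labels.

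\begin{lemma}\label{lem:regular}
A run of length $N$ is regular at all but at most $N/k$ positions.
\end{lemma}

\begin{lemma}\label{lem:list}
For every run and position $b$, we have $|\Lambda_b|\le N^{11}$.
\end{lemma}

We prove these in Section~\ref{sec:counting}, after the main theorem of this section.

\begin{theorem}\label{thm:core}
Consider $k$ runs of length $t$ that are regular at $t$ and have the same final label $c$. Let $h_1,\dots,h_{t-1}$ be labels. Call a position $b<t$ \emph{exposed} if the label of some run at $b$ equals $h_b$ or is predicted at $b$ by one of the $k$ runs. If at most $B/(2R_D)$ positions are exposed, then the final sets of the $k$ runs do not cover
\[
T(t,c)\setminus\bigcup_{a<t}T(a,h_a).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:core}}

Suppose that they do cover it. Index the runs by superscripts $x\in[k]$, and write $W_\ell=W_\ell(t)$ and $Y=\bigcup_{a<t}T(a,h_a)$.

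We construct random states $\sigma_0,\sigma_1,\dots,\sigma_D$ for $t$, each extending the previous one. Step $\ell$ is \emph{successful} if, at the state $\sigma_{\ell-1}$, some run has a rich child of $W_{\ell-1}$ that precedes $W_\ell$.
\begin{itemize}
\item In a successful step, choose such a run $x$ and such a child $U_\ell$ by a fixed rule. Let $G$ be the set of positions in $U_\ell$ that are willing in run $x$ and not exposed. Draw $b\in G$ uniformly, and draw the seed of $U_\ell$ uniformly subject to $j(b)\in C_{c^x_b}$.
\item In an unsuccessful step, let $U_\ell\ne W_\ell$ be a fixed sibling of $W_\ell$ and draw its seed uniformly.
\end{itemize}
A rich block has at least $N/(K_\ell R_\ell)\ge B/R_D$ willing positions. Hence $|G|\ge N/(2K_\ell R_\ell)$ in every successful step.

\paragraph{The states remain spread out.}
Let $f_\ell$ be the density of the law of $\sigma_\ell$ with respect to $\mu_\ell$. In a successful step, the new seed has density
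\[
\varphi=\frac1{p|G|}\sum_{b\in G}\mathbf 1[j(b)\in C_{c_b^x}]
\]
with respect to a uniform seed. By part 3 of Fact~\ref{fact:seeds}, and since $K_\ell\le R_\ell^2$,
\[
\E[\varphi^2]\le1+\frac1{p|G|}\le1+64K_\ell R_\ell\le R_\ell^4.
\]
In an unsuccessful step the density is $1$. The block $U_\ell$ is a function of $\sigma_{\ell-1}$, so $\int f_\ell^2\,d\mu_\ell\le R_\ell^4\int f_{\ell-1}^2\,d\mu_{\ell-1}$. By induction,
\begin{equation}\label{eq:l2}
\|f_\ell\|_{L^2(\mu_\ell)}\le K_\ell^2.
\end{equation}

\paragraph{Each step succeeds with probability at least $1/2$.}
We first show that every $a<t$ satisfies
\begin{equation}\label{eq:Y}
\E\bigl[\Pr[T(a,h_a)\mid\sigma_{\ell-1},T(t,c)]\bigr]\le\frac1{8N}.
\end{equation}
If $a\in W_{\ell-1}$, the inner probability is $p$ by Fact~\ref{fact:seeds}. Otherwise $a$ lies in a sibling $U\ne W_i$ of $W_i$ for a unique $i<\ell$. Whenever $U_i\ne U$, the inner probability is again $p$, by part 2 of that fact.

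Whenever $U_i=U$, the value $j(a)$ is drawn at step $i$. Given the choices preceding this draw, $j(a)$ is uniform unless $a$ is the chosen position $b$. In that case it is uniform on $C_{c_b^x}$, and $c_b^x\ne h_b$ because $b$ is not exposed. By Fact~\ref{fact:labels}, $j(a)$ lies in $C_{h_a}$ with probability at most $p+\Delta/(Qp)\le1/(8N)$. This proves \eqref{eq:Y}.

Summing over $a$ and applying Markov's inequality, we get $\Pr[Y\mid\sigma_{\ell-1},T(t,c)]\le1/2$ with probability at least $3/4$. When this holds, $t$ is willing in some run, because the $k$ final sets cover $T(t,c)\setminus Y$.

By regularity, \eqref{eq:l2}, and Cauchy--Schwarz, the probability that $\sigma_{\ell-1}$ is surprising in at least one run is at most
\[
k\,K_{\ell-1}^2R_\ell^{-1/4}\le1/8.
\]
If $t$ is willing in a run and the state is not surprising in that run, the step succeeds. Its success probability is therefore at least $3/4-1/8>1/2$.

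\paragraph{Successful steps accumulate sales.}
Let $X_\ell^x$ be the union of the sets $S_a^x$ with $a$ preceding $W_\ell$, and define
\[
\Phi_\ell=\sum_{x\in[k]}\Pr[X_\ell^x\mid\sigma_\ell]\in[0,k].
\]
The sets $X_\ell^x$ increase with $\ell$, so an unsuccessful step does not decrease $\Phi$ in conditional expectation.

Consider a successful step that chooses run $x$ and position $b$. The position $b$ lies in $W_{\ell-1}$ and precedes $W_\ell$. Thus $X_\ell^x$ contains the disjoint union of $X_{\ell-1}^x$ and $S_b^x$. Averaging over the new seed, and using that $b$ is willing,
\[
\E[\Phi_\ell\mid\sigma_{\ell-1},b]
=\sum_{x'\in[k]}\Pr[X_\ell^{x'}\mid\sigma_{\ell-1},T(b,c_b^x)]
\ge\Phi_{\ell-1}+\frac1{2k}-\sum_{x'\in[k]}\bigl|\delta^{x'}_{b,c_b^x}(\sigma_{\ell-1})\bigr|.
\]
Bound the last sum by the sum over all $x,x'$ and all unexposed $b<t$ in $W_{\ell-1}$. There are at most $Nk^2$ terms, and none involves a predicted label. By \eqref{eq:l2} and Cauchy--Schwarz, each term has expectation at most $K_{\ell-1}^2N^{-4}\le N^{-2}$. Consequently,
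\[
\E[\Phi_\ell]-\E[\Phi_{\ell-1}]\ge\frac12\cdot\frac1{2k}-\frac{k^2}{N}\ge\frac1{8k}.
\]
This gives $\E[\Phi_D]\ge D/(8k)>k$, a contradiction. \qed

\subsection{Proofs of the counting lemmas}\label{sec:counting}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Fix $\ell$, a level-$(\ell-1)$ block $W$, and a level-$(\ell-1)$ state $\sigma$ for its positions. If $\sigma$ is surprising for $t\in W$, then $t$ lies in the first rich child of $W$, or $t$ is a willing position in a child that is not rich. Each case accounts for at most a $1/R_\ell$ fraction of $W$.

Averaged over $t$, the surprising states thus have measure at most $2K_{\ell-1}/R_\ell$. By Markov's inequality, the condition at level $\ell$ fails for at most a $2K_{\ell-1}R_\ell^{-1/2}\le1/(kD)$ fraction of the positions. Sum over $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Fix $\ell$, and suppose that a set $\mathcal L$ of $64N^{10}+1$ labels is predicted at this level. Work in $L^2(\F^3)$ with the uniform measure, and let $\phi_c=\mathbf 1_{C_c}/p-1$. By Fact~\ref{fact:labels}, the Gram matrix of $(\phi_c)_{c\in\mathcal L}$ has diagonal entries at most $1/p$, and off-diagonal entries at most $\Delta/(Qp^2)$ in absolute value. Its largest eigenvalue is at most
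\[
\frac1p+\frac{|\mathcal L|\Delta}{Qp^2}\le64N.
\]
Given a state $\sigma$, the value $j(b)$ is uniform. Hence $\delta_{b,c}(\sigma)=\langle F_\sigma,\phi_c\rangle$, where $F_\sigma(\omega)=\Pr[X\mid\sigma,j(b)=\omega]\in[0,1]$. It follows that $\sum_{c\in\mathcal L}\delta_{b,c}(\sigma)^2\le64N$.

Integrating against $\mu_{\ell-1}$, whose mass is at most $N$, gives $|\mathcal L|N^{-8}\le64N^2$. This is a contradiction. Summing over the levels, $|\Lambda_b|\le64DN^{10}\le N^{11}$.
\end{proof}

\section{Lower Bound under Limited Independence}

Given a bundle $T$ and a family of subsets of $T$, called \emph{cheap} sets, define the \emph{cover valuation}
\[
v(S)=\min\bigl\{k+1,\ \text{the least number of cheap sets that cover } S\cap T\bigr\}.
\]
The second term is infinite if no cover exists. This valuation is normalized, monotone, and subadditive.

\begin{theorem}\label{thm:rwise}
For each $k\ge2$ there is an integer $n_k\le2^{2^{O(k^2)}}$ with the following property. For every $r\ge2$, there is an instance with permanent sales, $n=n_kr$ buyers that are $r$-wise independent, and $\log\log m\le O(k^2)+\log\log n$, on which every online algorithm has competitive ratio at least $k/6$.
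\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
The upper bound is Theorem~\ref{thm:alg}. For the lower bound, take $r=n_k^{\lceil1/\epsilon\rceil}$. Then $r\ge n^{1-\epsilon}$ and $\log\log m=O_\epsilon(k^2)$. Other values of $m$ are reached by adding worthless items.

If $r(n)=o(n)$, then for each $k$ and all large $n$ we have $n_kr(n)\le n$. Adding buyers with the zero valuation gives an $n$-buyer instance with ratio at least $k/6$.
\end{proof}

To prove Theorem~\ref{thm:rwise}, we need the offline optimum to be large. The recursive rounding of \cite{MNP26} gives this once its samples are drawn conditionally.

\begin{lemma}\label{lem:offline}
Suppose the types are pairwise independent, each $\theta_i$ determines a bundle $T_i$, and $\sum_i\Pr[j\in T_i]\le1/2$ for every item $j$. Then $\E[\OPT]\ge\frac12\sum_i\E[v_i(T_i)]$.
\end{lemma}

\begin{proof}
To score buyer $i$ of type $\theta$, sample all other types conditionally on $\theta_i=\theta$, and score those buyers recursively and independently. Let $y'$ be the coordinatewise maximum of their vectors. Buyer $i$'s score is $1+y'_j$ on $j\in T_i$, and $0$ elsewhere.

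Her score on $j$ is the length of the longest chain from the root of the recursion tree whose bundles all contain $j$. By pairwise independence, each node has at most $1/2$ children requesting $j$ in expectation. The scores are therefore almost surely finite.

Score the real buyers independently given their types, and give each item to its strictly highest bidder. Given $\theta_i$, the maximum $y$ of the other real score vectors is an independent copy of $y'$. Buyer $i$ receives $\{j\in T_i:y'_j\ge y_j\}$. Exchanging $y$ and $y'$ gives an identically distributed set, and the two sets cover $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rwise}]
Use Section~\ref{sec:core} with $B=4k^2rR_D$, $\Delta=N$, and a prime $Q\in[N^{25},2N^{25}]$. The buyers are the $n=N$ positions. The size bounds follow from \eqref{eq:m}, with $n_k=4k^2R_DK_D$.

\emph{Types.}
Write $c^{(1)},\dots,c^{(N)}$ for the coefficients of a label $c$. Independently for each buyer $t$, draw a uniform label $c_t$ and a uniform polynomial $\psi_t$ over $\F$ of degree less than $r$. Her type is $\theta_t=(c_t,z_t)$, where the \emph{checksum} is
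\[
z_t=\bigl(c_b^{(t)}+\psi_t(b)\bigr)_{b<t}.
\]
Here the integer $b\in[N]$ is viewed as an element of $\F$.

Let $J$ be a set of at most $r$ buyers, with last buyer $t$. Condition on the labels of $J\setminus\{t\}$, on every coefficient other than the $t$-th of each label $c_b$ with $b<t$, and on $\psi_1,\dots,\psi_{t-1}$. This fixes the types of $J\setminus\{t\}$. The values $\psi_t(b)$ for $b\in J\setminus\{t\}$, the values $c_b^{(t)}$ for the other $b<t$, and the label $c_t$ remain independent and uniform. Hence $\theta_t$ is still uniform. By induction on $|J|$, the types are $r$-wise independent.

\emph{Valuations.}
A label sequence $(c'_b)_{b<t}$ is \emph{consistent} with $z$ if it has checksum $z$ for some choice of $\psi_t$. A set is \emph{cheap} for buyer $t$ of type $(c,z)$ if it is the final set of a run of length $t$ such that:
\begin{enumerate}
\item[(a)] the final label is $c$, and the earlier labels are consistent with $z$;
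\item[(b)] the run is regular at $t$;
\item[(c)] every sequence $(c'_b)_{b<t}$ consistent with $z$ has $c'_b\in\Lambda_b$ at fewer than $2r$ positions.
\end{enumerate}
Let $v_t$ be the corresponding cover valuation on $T(t,c)$. It depends only on the buyer's own type.

\emph{The offline optimum.}
Take any $k$ cheap sets and runs that witness them. Choose each $h_b$ to differ from the labels of these runs at $b$. By (a) and (c), each ordered pair of runs exposes fewer than $2r$ positions. At most $2rk^2=B/(2R_D)$ positions are therefore exposed. By Theorem~\ref{thm:core}, the $k$ sets do not cover $T(t,c)$, so $v_t(T(t,c))=k+1$. Fact~\ref{fact:labels} and Lemma~\ref{lem:offline} now give $\E[\OPT]\ge N(k+1)/2$.

\emph{The online algorithm.}
Any online algorithm produces a run with $S_t=\ALG_t\cap T(t,c_t)$. This run satisfies (a) at every position. By Lemma~\ref{lem:regular}, it violates (b) at no more than $N/k$ positions.

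For (c), fix $t$. The $t$-th coefficients of any consistent sequence have the form $c_b^{(t)}+\psi(b)$, for one of the $Q^r$ polynomials $\psi$ of degree less than $r$. Fix $\psi$, and call $b$ a \emph{hit} if $c_b^{(t)}+\psi(b)$ is the $t$-th coefficient of a label in $\Lambda_b$. The label $c_b$ is independent of the earlier types and of the algorithm's randomness, and these determine $\Lambda_b$. By Lemma~\ref{lem:list}, position $b$ is a hit with conditional probability at most $N^{11}/Q$. Thus (c) fails with probability at most
\[
Q^r\binom N{2r}\Bigl(\frac{N^{11}}Q\Bigr)^{2r}\le\Bigl(\frac{N^{24}}Q\Bigr)^r\le\frac1k.
\]
A cheap set has value at most $1$, and every set has value at most $k+1$. The algorithm's expected welfare is therefore at most $N+k\cdot2N/k=3N$.
\end{proof}

\section{Lower Bounds for Reusable Items}

Part 1 of Theorem~\ref{thm:reusable} is Theorem~\ref{thm:alg}. Parts 2 and 3 share the following construction.

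Use Section~\ref{sec:core} with $B=1$, and let $s=N^{13}$. The buyers are the nodes of a complete $s$-ary tree with levels $1,\dots,N$, so there are at most $s^N$ of them. They arrive in depth-first preorder, and a buyer's return time is the index of the last node in her subtree. Thus $\cP(u)$ is the set of proper ancestors of $u$.

There is a set $\cO$ of \emph{options}. Each node $u$ owns a label $c_{u,o}$ for each $o\in\cO$, and all these labels are distinct. For a node $u$ at level $t$, a set is \emph{cheap for $(u,o)$} if it is the final set of a run of length $t$ such that:
\begin{enumerate}
\item[(a)] the final label is $c_{u,o}$, and the label at each $a<t$ is owned by the level-$a$ ancestor of $u$;
\item[(b)] the run is regular at $t$;
\item[(c)] for each $a<t$, no label owned by the level-$a$ ancestor of $u$ lies in $\Lambda_a$.
\end{enumerate}
Let $v_{u,o}$ be the corresponding cover valuation on $T(t,c_{u,o})$. The type of $u$ is a set $\cO_u\subseteq\cO$, and her valuation is
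\[
v_u(S)=s^{1-t}\max_{o\in\cO_u}v_{u,o}(S),
\]
or zero if $\cO_u$ is empty. A maximum of subadditive valuations is subadditive.

Given a feasible allocation, let $o(u)$ attain this maximum for the bundle of $u$, and let $S_u$ be the intersection of that bundle with $T(t,c_{u,o(u)})$. If $\cO_u$ is empty, use a fixed option and $S_u=\emptyset$. Every root-to-leaf path then carries a run. By the choice of weights, the welfare is at most the expectation of $\sum_uv_{u,o(u)}(S_u)$ over the nodes $u$ of a uniformly random path.

\begin{lemma}\label{lem:tree}
For every feasible allocation, the expected number of nodes on a uniformly random path at which the run violates (b) or (c) is at most $2N/k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:regular} bounds the violations of (b) by $N/k$. The first $a-1$ nodes of the path determine $\Lambda_a$, and $\Lambda_1=\emptyset$. For $a>1$, the $s$ candidates for the next node own disjoint sets of labels. By Lemma~\ref{lem:list}, at most $N^{11}$ of them own a label in $\Lambda_a$. Hence (c) is violated somewhere on the path with probability at most $N\cdot N^{11}/s\le1/k$.
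\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reusable}, part 2]
Take $\Delta=N+1$ and a prime $Q\in[\Delta N^{12},2\Delta N^{12}]$. By \eqref{eq:m}, $\log\log m=O(k^2)$. Let $\cO_u=\cO=\F$ for every $u$. Since $Q\ge s$, we can assign the nodes distinct polynomials of degree at most $N$ with constant term zero. Let $c_{u,o}$ be the polynomial of $u$ plus the constant $o$.

Consider $k$ runs that witness cheap sets for $(u,o)$, and choose each $h_a$ to differ from their labels at $a$. By (a) and (c), no position is exposed. Theorem~\ref{thm:core} gives $v_{u,o}(T(t,c_{u,o}))=k+1$. Requesting this bundle for a uniform $o$ is feasible for $\LP(1)$ by Fact~\ref{fact:labels}. Hence $\LP(1)\ge N(k+1)$.

By Lemma~\ref{lem:tree}, every feasible allocation has welfare at most $N+k\cdot2N/k=3N$. The integrality gap is at least $k/3=\Omega(\sqrt{\log\log m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reusable}, part 3]
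Take $|\cO|=N^{2s^N}$, $\Delta=s^N$, and a prime $Q\in[\Delta N^{12},2\Delta N^{12}]$. There are enough labels, because $Q^\Delta\ge s^N|\cO|$. By \eqref{eq:m}, $\log\log\log m=O(k^2)$.

Each $\cO_u$ contains each option independently with probability $N^{-2}$, so the buyers are fully independent. Add one requirement to the definition of a cheap set for $(u,o)$:
\begin{enumerate}
\item[(d)] the run does not use the label $c_{w,o}$ for any proper ancestor $w$ of $u$.
\end{enumerate}

\emph{The offline optimum.}
Let $w_1,\dots,w_{t-1}$ be the proper ancestors of $u$, and apply Theorem~\ref{thm:core} with $h_a=c_{w_a,o}$. By (a), (c), and (d), no position is exposed. Thus the bundle
\[
T^*_{u,o}=T(t,c_{u,o})\setminus\bigcup_{a<t}T(a,c_{w_a,o})
\]
has $v_{u,o}$-value $k+1$. For a fixed $o$, these bundles form a feasible allocation. Each option belongs to all the sets $\cO_u$ with probability at least $1/|\cO|$, independently of the other options. A common option therefore exists with probability at least $1/2$, and $\E[\OPT]\ge N(k+1)/2$.

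\emph{The online algorithm.}
The options $o(w_1),\dots,o(w_{t-1})$ are determined before $\cO_u$ is revealed. With probability at least $1-1/N$, none of them belongs to $\cO_u$. In that case the run satisfies (d) at $u$, or $v_u$ is zero. Together with Lemma~\ref{lem:tree}, this bounds the expected welfare by $N+k(2N/k+1)\le4N$. The competitive ratio is at least $k/8=\Omega(\sqrt{\log\log\log m})$.
\end{proof}

\end{document}
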